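\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Vect}{\mathrm{Vec}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Universality of generalized discrete torsion in 1+1D\\ from gapped boundaries of SymTFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of ways to gauge a line operator in a 1+1D QFT with non-invertible symmetry. Putrov and Radhakrishnan obtained the gaugeable lines from gapped boundaries of the SymTFT, and asked about the structure of the generalized discrete torsions on a fixed line. We prove that this set is universal. For every system of polynomial equations over $\Fp$, with $p\equiv1$ mod $11$, we construct a unitary fusion category whose magnetic Lagrangian algebras are in bijection with the solutions. These algebras label the generalized discrete torsions on the regular line. All systems with $M$ arithmetic operations are realized with the same fusion rules, bulk modular data and bulk-to-boundary map, in dimension $D=p^{M^{1/2+o(1)}}$. The exponent $1/2$ is optimal among group-theoretical categories. We deduce that the number of SPT phases can depend arbitrarily on a 3-cocycle twist. We also deduce that, under the Exponential Time Hypothesis, deciding whether a symmetry is anomalous requires time $D^{(\log D)^{1-o(1)}}$. For group-theoretical symmetries, a search through all gapped boundaries essentially attains this bound.
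\end{abstract}

\section{Introduction}

Topological operators implement the symmetries of a quantum field theory \cite{GKSW}. Two basic questions about a symmetry are whether it can be gauged and in how many ways. For a finite group $G$ acting on a 1+1D QFT, both have linear answers. The obstruction is a class in $H^3(G,U(1))$. When it vanishes, the choices of discrete torsion form a torsor over $H^2(G,U(1))$.

For a symmetry described by a fusion category $\CC$, one gauges a line operator $A$ equipped with a suitable multiplication \cite{FFRS,BT}. The inequivalent multiplications are the \emph{generalized discrete torsions} on $A$, and we write $\DT(A)$ for the set they form. The line $A$ is non-anomalous when this set is non-empty.

Putrov and Radhakrishnan \cite{PR} studied this problem using the SymTFT $\CZ(\CC)$. They proved that the bulk-to-boundary map $F$ sends a Lagrangian algebra $L$ to the sum of the algebras in the corresponding Morita class. They also showed that the regular line $A_\CC=\bigoplus_a d_a\,a$ is non-anomalous precisely when there is a magnetic Lagrangian algebra (see also \cite{ZC}). In their examples, the gaugings can often be found from the fusion rules, the spins of bulk lines, and the action of $F$ on lines. Their conclusion leaves the following problem open.
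\vspace{0.2cm}

\textit{What is the structure of the set $\DT(A)$ for a fixed line $A$, and can it be found from gapped boundaries of the SymTFT?}
\vspace{0.2cm}

Several partial answers are known. The set $\DT(A_\CC)$ carries an action of lazy cohomology, which need not be transitive \cite{PL}. It has been classified in terms of group data for Tambara-Yamagami categories \cite{Ta} and for group-theoretical categories \cite{O2,Na}, and in terms of obstructions for graded extensions \cite{MM}. Recent methods of computation appear in \cite{SVZ,Wa}. In the bulk, one line can carry several Lagrangian algebra structures \cite{D1,GSW}, a modular invariant may carry none \cite{D2}, and modular data do not determine the SymTFT \cite{MS}. These results do not say which sets $\DT(A)$ occur. They also leave open a practical question.
\vspace{0.2cm}

\textit{Is there a test for anomalies that is substantially simpler than searching for a magnetic Lagrangian algebra?}
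\vspace{0.2cm}

We answer both questions. By the \emph{line data} of $\CC$ we mean its fusion rules, the modular data of $\CZ(\CC)$, and the action of $F$ on lines. Our main results are the following.
\begin{itemize}
\item The solution set of any system of polynomial equations over $\Fp$, with $p\equiv1$ mod $11$, occurs as $\DT(A_\CC)$ for a unitary group-theoretical category $\CC$. (Theorem \ref{th:main})
\item All systems with $M$ arithmetic operations occur with the same line data, and with $\log_p\dim\CC\le M^{1/2+o(1)}$. (Theorem \ref{th:main})
\item No group-theoretical construction can improve the exponent $1/2$. (Proposition \ref{pr:count})
\end{itemize}
These results have several consequences.
\begin{itemize}
\item Under twisting by ordinary 3-cocycles, the number of SPT phases can follow any prescribed pattern. (Corollary \ref{co:twist})
\item For group-theoretical symmetries of dimension $D$, a search through the gapped boundaries decides the anomaly in time $D^{O(\log D)}$. Under the Exponential Time Hypothesis, no method achieves $D^{O((\log D)^{1-\epsilon})}$. (Theorem \ref{th:eth})
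\end{itemize}
The last lower bound is the only conditional statement in the paper. The matching upper bounds are proved for group-theoretical categories only.

Universality theorems of this kind are familiar for moduli spaces \cite{Va} and quiver Grassmannians \cite{Re}. Our proof starts from the classification in \cite{O2,Na} and borrows two further ideas. The first is to hide cohomology classes on nilpotent groups with few commuting pairs. It goes back to Saltman and Bogomolov \cite{Sa,Bo} and was applied to orbifolds in \cite{D1}. The second is that a matrix product contains almost quadratically many independent scalar products \cite{Be,RS,St}.

Section \ref{sec:review} collects the results we use. In section \ref{sec:family} we build symmetries from trilinear forms and find their magnetic boundaries. Section \ref{sec:main} proves the main theorem. Section \ref{sec:examples} gives examples, including a counterexample to one direction of \cite[Theorem 4.2]{PR}, and section \ref{sec:applications} gives the applications. Two technical lemmas are proved in the appendices.

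\section{Review: Gauging and gapped boundaries}
\label{sec:review}

\subsection{Generalized discrete torsion and magnetic Lagrangian algebras}

Let $\CC$ be a unitary fusion category of dimension $D=\sum_a d_a^2$. We define $\DT(A)$ as the set of isomorphism classes of haploid separable algebras with underlying object $A$.

Lagrangian algebras $L$ in $\CZ(\CC)$ are in bijection with indecomposable $\CC$-module categories $\CM_L$ \cite[Proposition 4.8]{DMNO}. Each simple object $m\in\CM_L$ has an internal endomorphism algebra $A_m$. This algebra is haploid and separable, and its modules recover $\CM_L$. Every haploid separable algebra arises in this way \cite{O1}. Theorem 4.1 of \cite{PR} states that, as objects,
\begin{equation}\label{eq:PR}
F(L)\cong\bigoplus_{m\in\CM_L}A_m~.
\end{equation}
The algebra $L$ is \emph{magnetic} if $F(L)$ contains the trivial line once, which means that $\CM_L$ has rank one. In that case $A_m\cong A_\CC$. Conversely, \eqref{eq:PR} gives $\sum_m\dim A_m=D=\dim A_\CC$, so an algebra on $A_\CC$ has a module category of rank one. For $\CC$ with integer dimensions we therefore have bijections
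\begin{equation}\label{eq:bij}
\DT(A_\CC)\ \longleftrightarrow\ \{\text{magnetic Lagrangian algebras}\}\ \longleftrightarrow\ \{\text{rank-one module categories}\}~.
\end{equation}
The last set is the set of fibre functors, or SPT phases. The symmetry $\CC$ is \emph{anomalous} if it is empty \cite{TW}.

Two categories have the \emph{same line data} if there are bijections between their simple lines, and between the simple lines of their SymTFTs, which preserve the fusion rules, the matrices $S$ and $T$, and the multiplicities $\dim\Hom(a,F(x))$.

If $\CC$ is graded by a finite group and $\alpha$ is a normalized 3-cocycle on that group, $\CC^\alpha$ denotes the category obtained by multiplying the associator by $\alpha$.

\subsection{Group-theoretical symmetries}

Let $\omega$ be a normalized 3-cocycle on a finite group $G$, let $H$ be a subgroup, and let $d\psi=\omega|_H$. Gauging $(H,\psi)$ in $\Vect_G^\omega$ gives the category $\CC(G,\omega,H,\psi)$ of bimodules over the twisted group algebra of $H$. It is unitary of dimension $|G|$, and its SymTFT is the Dijkgraaf-Witten theory of $(G,\omega)$. We use the following facts from \cite[Section 3.1]{O2} and \cite[Theorem 1.1]{Na}.
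\begin{itemize}
\item[(G1)] Every indecomposable module category comes from a pair $(K,\varphi)$, with $K$ a subgroup and $d\varphi=\omega|_K$. Changing $\varphi$ by a coboundary gives an equivalent module category.
\item[(G2)] Equivalent pairs have conjugate subgroups. Every conjugate of $K$ occurs in a pair equivalent to $(K,\varphi)$.
\item[(G3)] The rank is one if and only if $HK=G$ and the 2-cocycle $\psi\varphi^{-1}$ on $H\cap K$ is non-degenerate. Non-degenerate means that its twisted group algebra is a matrix algebra.
\end{itemize}

\section{Symmetries from trilinear forms and their SymTFTs}
\label{sec:family}

\subsection{The categories $\CC_t$}

Let $\zeta=e^{2\pi i/p}$. Suppose a group $G$ acts on an $\Fp$-vector space $V$ and preserves a trilinear form $t$. Suppose also that $v:G\to V$ satisfies $v(gg')=v(g)+g\,v(g')$. Then
\begin{equation}\label{eq:omega}
\omega_t(g,g',g'')=\zeta^{\,t(v(g),\ g\,v(g'),\ gg'\,v(g''))}
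\end{equation}
is a normalized 3-cocycle, because its exponent is the cup product $t(v\cup v\cup v)$.

From now on $p\equiv1$ mod $11$, and $\Gamma\subset\Fp^\times$ is the subgroup of order $11$. A vector space has \emph{weight} $j$ if $\gamma\in\Gamma$ acts on it by $\gamma^j$. Take finite-dimensional spaces, possibly zero, with the following weights.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Space & $Q_1,H_1$ & $Q_2,H_2$ & $Q_3$ & $Q_4$ & $Q_5$ & $W_{14}$ & $W_{15}$ & $W_{45}$\\ \hline
Weight & $1$ & $2$ & $-3$ & $4$ & $-5$ & $5$ & $-4$ & $-1$\\ \hline
\end{tabular}
\end{center}
The eight weights are distinct and non-zero modulo $11$. The only opposite pairs are $\pm1$, $\pm4$ and $\pm5$. Put $Q=\bigoplus Q_i$, $H=H_1\oplus H_2$ and $W=\bigoplus W_{ij}$.

Choose linear maps $c_{ij}:Q_i\otimes Q_j\to W_{ij}$ for $ij=14,15,45$. Define
\begin{equation}
c(q,q')=\sum_{ij}c_{ij}(q_i\otimes q'_j-q'_i\otimes q_j)~,
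\end{equation}
and make $P=Q\times W$ into a group by
\begin{equation}
(q,w)(q',w')=\big(q+q',\ w+w'+\tfrac12c(q,q')\big)~.
\end{equation}
The commutator of these two elements is $(0,c(q,q'))$. The group $\Gamma$ acts on $P$ by automorphisms, and we set
\begin{equation}
G=(H\times P)\rtimes\Gamma~,\qquad \bar G=G/H=P\rtimes\Gamma~.
\end{equation}

Let $G$ act on $V=H\oplus Q$ through $\Gamma$, and let $v(g)$ be the $V$-component of $g$. For a $\Gamma$-invariant alternating trilinear form $t$ on $V$, equation \eqref{eq:omega} gives a cocycle on $G$. In the same way, an invariant alternating form $u$ on $Q$ gives a cocycle $\omega_u$ on $\bar G$. No three weights of $H$ sum to zero, so $t$ vanishes on $H$. We can therefore define
\begin{equation}
\CC_t:=\CC(G,\omega_t,H,1)~,\qquad \dim\CC_t=11\,p^{\dim H+\dim Q+\dim W}~.
\end{equation}
We identify a trilinear form on three distinct weight spaces with its alternating extension to $V$. Forms on the weights $(1,2,-3)$ and $(1,4,-5)$ are invariant.

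Since $H$ is normal, $\CC_t$ is graded by $\bar G$. The pullback of $\omega_u$ to $G$ equals $1$ whenever one argument lies in $H$. Multiplying $\omega_t$ by it changes neither the bimodules nor their tensor product, and multiplies the associator by $\omega_u$. Hence
\begin{equation}\label{eq:twist}
\CC_{t+u}=(\CC_t)^{\omega_u}~.
\end{equation}

\subsection{Magnetic Lagrangian algebras}

Consider the linear map
\begin{equation}
\partial:\ (W_{14}^*\otimes Q_5^*)\oplus(W_{15}^*\otimes Q_4^*)\oplus(W_{45}^*\otimes Q_1^*)\ \longrightarrow\ Q_1^*\otimes Q_4^*\otimes Q_5^*~,
\end{equation}
which sends $\nu\otimes f$ to $(\nu\circ c_{ij})\otimes f$. Let $J$ be its image.

\begin{lemma}\label{le:coh}
Suppose $\partial$ is injective. Then $H^2(\bar G,U(1))=0$. For an invariant alternating form $u$ on $Q$, the cocycle $\omega_u$ is a coboundary on $\bar G$ if and only if $u\in J$.
\end{lemma}

\noindent{\bf Proof:} The orders of $P$ and $\Gamma$ are coprime. For $n>0$, restriction therefore gives
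\begin{equation}
H^n(\bar G,U(1))\cong H^n(\Gamma,U(1))\oplus H^n(P,U(1))^\Gamma~.
\end{equation}
We have $H^2(\Gamma,U(1))=0$ and $\omega_u|_\Gamma=1$, so only the second summand matters.

Take $\Gamma$-invariants in the Hochschild-Serre spectral sequence of the central extension $W\to P\to Q$. This operation is exact on $p$-groups. The terms of total degree two are
\begin{equation}
E_2^{2,0}\cong\Lambda^2Q^*~,\qquad E_2^{1,1}\cong W^*\otimes Q^*~,\qquad E_2^{0,2}\cong\Lambda^2W^*~.
\end{equation}
By the table of weights, the first and last have no invariants. The invariants of the middle term form the domain of $\partial$. Thus $H^2(P,U(1))^\Gamma$ is the kernel of $d_2$ on this domain. The image of this domain under $d_2$ consists of exactly those invariant classes in $H^3(Q,U(1))$ which become trivial on $P$.

Up to sign, $d_2$ on $E_2^{1,1}$ is the cup product with the extension class $c/2$ \cite{HS}. It sends $\nu\otimes f$ to the class of $\zeta^{\pm f(q)\,\nu(c(q',q''))/2}$. Since $p>3$, graded commutativity shows that a trilinear exponent defines the same class as its antisymmetrization. Moreover, a non-zero alternating exponent $u$ defines a non-trivial class. Indeed, the signed product of $\zeta^u$ over permutations of its arguments is $\zeta^{6u}$, whereas that product is $1$ for a coboundary on an abelian group. So $d_2$ agrees with $\partial$ up to a non-zero constant on each summand. Both claims follow. \hfill$\square$
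\vspace{0.2cm}

A pair $s=(s_1,s_2)$ of linear maps $s_i:Q_i\to H_i$ defines a map $s:Q\to H$. Let $t_s$ be the pullback of $t$ along $q\mapsto(s(q),q)$.

\begin{theorem}\label{th:class}
Suppose $\partial$ is injective. Then $\DT(A_{\CC_t})$ is in bijection with the set of pairs $s$ such that $t_s\in J$.
\end{theorem}

\noindent{\bf Proof:} By \eqref{eq:bij}, we have to classify pairs $(K,\varphi)$ of rank one. By (G3) we have $HK=G$, so $K$ contains a Sylow $11$-subgroup of $G$. By (G2) we may assume $\Gamma\subset K$. Then $K=N\rtimes\Gamma$ with $N=K\cap(H\times P)$.

The subspace $H_0=K\cap H$ is $\Gamma$-invariant, and $\omega_t$ equals $1$ on $H_0\rtimes\Gamma$. Hence $\varphi$ restricts to a 2-cocycle on $H_0\rtimes\Gamma$, and its class on $H_0$ is $\Gamma$-invariant. But $H^2(H_0,U(1))\cong\Lambda^2H_0^*$ has no invariants, because $H_0$ has weights $1$ and $2$. So this class is trivial. The non-degeneracy in (G3) then forces $H_0=0$.

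It follows that $N$ is the graph of a $\Gamma$-equivariant homomorphism $P\to H$. Comparing weights, such a homomorphism vanishes on $W$ and is given by a pair $s$. Write $N_s$ and $K_s$ for the resulting subgroups.

Conversely, every $K_s$ satisfies $HK_s=G$ and meets $H$ trivially. The projection $K_s\to\bar G$ is an isomorphism which identifies $\omega_t|_{K_s}$ with $\omega_{t_s}$. By Lemma \ref{le:coh}, a cochain $\varphi$ exists exactly when $t_s\in J$, and it is then unique up to a coboundary.

Finally, $N_s=K_s\cap(H\times P)$ is normal in $G$. Different pairs $s$ therefore give non-conjugate subgroups, and inequivalent module categories by (G2). \hfill$\square$
\vspace{0.2cm}

\noindent{\bf Remark:} The bijection has a direct meaning in the SymTFT. The fluxes which can end on the boundary labelled by $s$ are the conjugacy classes that meet $K_s$. Those inside $H\times P$ make up the graph $N_s$. So the solution $s$ can be read off from the condensed fluxes.

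\subsection{Twists which preserve the line data}

\begin{proposition}\label{pr:invisible}
Suppose that no kernel $\ker c_{ij}$ contains a non-zero tensor of rank at most two. Then $\CC_t$ and $\CC_{t+u}$ have the same line data for every $u\in Q_1^*\otimes Q_4^*\otimes Q_5^*$.
\end{proposition}

\noindent{\bf Proof:} Put $\CC=\CC_t$ and $\alpha=\omega_u$. By \eqref{eq:twist} the second category is $\CC^\alpha$, which has the same fusion rules. Write ${}^{g'}\!g=g'gg'^{-1}$ in $\bar G$, and let
\begin{equation}
\tau(g'',g';g)=\frac{\alpha(g'',g',g)\,\alpha({}^{g''g'}\!g,g'',g')}{\alpha(g'',{}^{g'}\!g,g')}~.
\end{equation}
We will find phases $\lambda(g',g)$ such that
\begin{align}
&\lambda(g''g',g)=\tau(g'',g';g)\,\lambda(g'',{}^{g'}\!g)\,\lambda(g',g)~,\label{eq:l1}\\
&\lambda(g,g)=1~,\qquad \lambda(g',g)\,\lambda(g,g')=1\quad\text{whenever } gg'=g'g~.\label{eq:l2}
\end{align}

\emph{Such phases suffice.} Let $x=\bigoplus_g x_g$ be a line of $\CZ(\CC)$, decomposed by degree. Its half-braiding with a line $b$ of degree $g'$ maps $b\otimes x_g$ to $x_{g'gg'^{-1}}\otimes b$. Multiply this map by $\lambda(g',g)$. In $\CC^\alpha$, the three associators of the hexagon contribute an extra factor $\tau$. So \eqref{eq:l1} says that the new maps form a half-braiding in $\CC^\alpha$. This procedure is invertible and preserves morphisms and underlying objects. It therefore gives a bijection of simple bulk lines which commutes with $F$.

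The entries of $S$ are traces of double braidings, and $\theta_xd_x$ is the trace of the braiding of $x$ with itself. These traces can be computed in $\CC$ by adding the traces on the multiplicity spaces of the simple lines $a$, with weights $d_a$. This rule does not involve the associator. Only blocks with commuting degrees contribute to the first trace, and only blocks with equal degrees contribute to the second. By \eqref{eq:l2}, $S$ and $T$ are unchanged. The Verlinde formula then shows that the bulk fusion rules are unchanged.

Equation \eqref{eq:l1} involves one conjugacy class of $g$ at a time, and it implies $\lambda(1,g)=1$. No $\gamma\ne1$ fixes a non-trivial element of $P$, so $\bar G$ is a Frobenius group. The centralizer of a non-trivial element of $P$ lies in $P$, and the centralizer of any other non-trivial element is conjugate to $\Gamma$. We can therefore treat $g\in P$ and $g\notin P$ separately.

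\emph{Elements $g\in P$.} If $c(q',q)=0$, the hypothesis gives $q'_i\otimes q_j-q_i\otimes q'_j=0$ for $ij=14,15,45$. The expression $u(q'',q',q)$ is linear in these three tensors, so it vanishes for all $q''$. Thus, for fixed $q$, it depends on $q'$ only through $c(q',q)$. Composing with a projection of $W$ onto $c(Q,q)$, we obtain a bilinear form $f_q$ on $Q\times W$ such that
\begin{equation}\label{eq:f}
f_q(q'',c(q',q))=u(q'',q',q)~,\qquad f_q(q'',\,\cdot\,)=0\ \text{ if }c(q'',q)=0~.
\end{equation}
The second property holds because $u$ is alternating. Averaging over $\Gamma$ preserves both properties, so we may assume $f_{\gamma q}(\gamma q'',\gamma w)=f_q(q'',w)$.

Let $g=(q,w)$. Let $g'$ and $g''$ have $Q$-components $q',q''$ and $\Gamma$-components $\gamma',\gamma''$. Define
\begin{equation}
\lambda(g',g)=\zeta^{-3f_{\gamma'q}(q',\,\gamma'w)}~.
\end{equation}
Put $\tilde q=\gamma''\gamma'q$ and $\tilde w=\gamma''\gamma'w$. We have ${}^{g'}\!g=(\gamma'q,\ \gamma'w+c(q',\gamma'q))$. The exponents of the three factors on the right of \eqref{eq:l1} are then
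\begin{equation*}
3u(q'',\gamma''q',\tilde q)~,\qquad -3f_{\tilde q}(q'',\tilde w)-3u(q'',\gamma''q',\tilde q)~,\qquad -3f_{\tilde q}(\gamma''q',\tilde w)~.
\end{equation*}
Their sum is $-3f_{\tilde q}(q''+\gamma''q',\tilde w)$, which is the exponent on the left. Clearly $\lambda(g',1)=1$. If $g\ne1$ and $g'$ commutes with $g$, then $\gamma'=1$ and $c(q',q)=0$, so $\lambda(g',g)=1$ by \eqref{eq:f}.

\emph{Elements $g\notin P$.} The function $\tau$ is a 2-cocycle on the conjugation groupoid \cite{DPR}, with values in the group $\mu_p$ of $p$-th roots of unity. On the class of $g$, this groupoid is equivalent to the centralizer $\Gamma'\cong\mathbb Z_{11}$. Since $H^n(\Gamma',\mu_p)=0$ for $n>0$, equation \eqref{eq:l1} has a $\mu_p$-valued solution on this class.

For any $g$ in the class, write $\alpha|_{\Gamma'}=d\phi$ on its centralizer, with $\phi$ valued in $\mu_p$. Substitution shows that $\phi(g,g')/\phi(g',g)$ solves \eqref{eq:l1} for $g',g''\in\Gamma'$. Two solutions differ by a homomorphism $\Gamma'\to\mu_p$, which must be trivial. Hence $\lambda(g',g)=\phi(g,g')/\phi(g',g)$ on $\Gamma'$, and \eqref{eq:l2} follows. \hfill$\square$
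\vspace{0.2cm}

We need maps $c_{ij}$ which satisfy this hypothesis without trivializing the twists that we intend to use.

\begin{lemma}\label{le:generic}
Let $k\ge31$. Let $Q_4=Q_4'\oplus Q_4''$ and $Q_5=Q_5'\oplus Q_5''$, where these four summands and $Q_1$ have dimension $k$, and let $\dim W_{ij}=8k+1$. Let $U\subset Q_1^*\otimes Q_4^*\otimes Q_5^*$ consist of the forms which vanish whenever an argument lies in $Q_4''$ or $Q_5''$. There are maps $c_{ij}$ with the following properties.
\begin{itemize}
\item[(a)] No $\ker c_{ij}$ contains a non-zero tensor of rank at most two.
\item[(b)] The map $\partial$ is injective and $J\cap U=0$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} See Appendix \ref{ap:generic}.

\section{Generalized discrete torsion from systems of equations}
\label{sec:main}

\subsection{Universality}

We measure the size of a system of equations by the number of operations needed to write it. A \emph{circuit of size $M$} over a ring $R$ is a list of $M$ gates. Each gate is an input, a constant in $R$, or the sum or product of two earlier gates. Some gates are marked as outputs. A \emph{solution} is an assignment of values to the inputs for which all outputs vanish. The \emph{wiring} of a circuit is what remains after forgetting the values of its constants.

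A circuit over $\Fp$ can be replaced by a much shorter circuit over matrices.

\begin{lemma}\label{le:compress}
For every $M\ge2$ there are integers
\begin{equation}
n\le2^{O(\sqrt{\log M})}~,\qquad k_0\le\sqrt M\;2^{O(\sqrt{\log M})}~,
\end{equation}
and a wiring with $n$ gates, with the following property. Given $k\ge k_0$ and a circuit $\Sigma$ of size $M$ over $\Fp$, one can assign constants in $\Mat_k(\Fp)$ to this wiring so that its solutions are in bijection with those of $\Sigma$. The wiring and the constants are computable in polynomial time. For a fixed wiring of $\Sigma$, the new constants depend affinely on the old ones.
\end{lemma}

\noindent{\bf Proof:} See Appendix \ref{ap:compress}.
\vspace{0.2cm}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $p\equiv1$ mod $11$ be prime and let $M\ge2$. There is a unitary group-theoretical fusion category $\CC_M$, graded by a finite group $\bar G$, with
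\begin{equation}\label{eq:size}
\log_p\dim\CC_M\le\sqrt M\;2^{O(\sqrt{\log M})}~,
\end{equation}
where the implied constant is absolute. For every circuit $\Sigma$ of size $M$ over $\Fp$, there is a 3-cocycle $\alpha_\Sigma$ on $\bar G$ such that $\CC_\Sigma:=(\CC_M)^{\alpha_\Sigma}$ has the following properties.
\begin{itemize}
\item[(i)] The generalized discrete torsions on the regular line of $\CC_\Sigma$, and hence the magnetic Lagrangian algebras of its SymTFT, are in bijection with the solutions of $\Sigma$.
\item[(ii)] $\CC_\Sigma$ has the same line data as $\CC_M$.
\end{itemize}
For a fixed wiring, $\alpha_\Sigma$ depends affinely on the constants of $\Sigma$.
\end{theorem}

\noindent{\bf Proof:} Take the wiring of Lemma \ref{le:compress}, label its gates by $a=1,\dots,n$, and put $k=\max(k_0,n,31)$. Choose $Q_4$, $Q_5$, $W$ and $c_{ij}$ as in Lemma \ref{le:generic}.

Let $Q_1\oplus H_1$ consist of tuples $x=(x_0,x_1,\dots,x_n)$ of row vectors of length $k$, with $x_0$ the $Q_1$-component. Let $Q_2\oplus H_2$ consist in the same way of tuples $y=(y_0,y_1,\dots,y_n)$ of column vectors. A pair $s$ is then a list of $k\times k$ matrices $X_a$ and $Y_a$, acting by
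\begin{equation}
x_a=x_0X_a~,\qquad y_a=Y_ay_0~.
\end{equation}
Consider the following bilinear forms in $x$ and $y$. The last column gives the matrix of the pullback to $Q_1\times Q_2$.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
One form for each & Bilinear form & Pullback\\ \hline
gate $a$ & $x_ay_0-x_0y_a$ & $X_a-Y_a$\\ \hline
product gate $e=a\cdot b$ & $x_ay_b-x_0y_e$ & $X_aY_b-Y_e$\\ \hline
sum gate $e=a+b$ & $x_0(y_a+y_b-y_e)$ & $Y_a+Y_b-Y_e$\\ \hline
output $e$ & $x_0y_e$ & $Y_e$\\ \hline
\end{tabular}
\end{center}
Call these forms $\beta_1,\dots,\beta_r$, so that $r\le3n$. Let $Q_3=\Fp^r$ have coordinates $z_1,\dots,z_r$. Let $y'$ denote the $Q_4'$-component of a vector in $Q_4$, written as a column. Let $z'_1,\dots,z'_k$ be the coordinates of the $Q_5'$-component of a vector in $Q_5$. Define
\begin{equation}\label{eq:t}
t=\sum_{i=1}^r z_i\,\beta_i(x,y)+\sum_{\text{constant gates }a}z'_a\;x_ay'~.
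\end{equation}
The first sum has weights $(1,2,-3)$ and the second has weights $(1,4,-5)$, so $t$ is invariant. It does not depend on $\Sigma$, and we set $\CC_M=\CC_t$. Since $\dim H+\dim Q+\dim W=O(nk)$, the bound \eqref{eq:size} holds.

Let $E_a$ be the constant matrices that Lemma \ref{le:compress} assigns to $\Sigma$. Put
\begin{equation}
u=-\sum_{\text{constant gates }a}z'_a\;x_0E_ay'\ \in U~,\qquad\alpha_\Sigma=\omega_u~.
\end{equation}
This has the claimed affine dependence. By \eqref{eq:twist} we have $\CC_\Sigma=\CC_{t+u}$. Proposition \ref{pr:invisible} and Lemma \ref{le:generic}(a) give (ii).

For (i), we apply Theorem \ref{th:class}. The form $(t+u)_s$ has one component in $Q_1^*\otimes Q_2^*\otimes Q_3^*$, given by the table. Its other component is
\begin{equation}
\sum_{\text{constant gates }a}z'_a\;x_0(X_a-E_a)y'\ \in U~.
\end{equation}
Since $J\subset Q_1^*\otimes Q_4^*\otimes Q_5^*$ and $J\cap U=0$, the form lies in $J$ exactly when both components vanish. This says that $X_a=Y_a$, that these matrices obey the rule of every gate, and that the outputs are zero. Such a list is determined by its values on the inputs, so it is the same as a solution of the matrix circuit. Lemma \ref{le:compress} identifies these with the solutions of $\Sigma$. \hfill$\square$
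\vspace{0.2cm}

\noindent{\bf Remark:} Lemma \ref{le:generic} is the only non-constructive step, and it is needed only for (ii). If we take $W=0$, $Q_4=Q_4'=\Fp^k$ and $Q_5=Q_5'=\Fp^n$, then $J=0$ and the proof of (i) applies to any circuit over $\Mat_k(\Fp)$, for any $k\ge1$. We call this the \emph{explicit construction}. It turns a matrix circuit with $n$ gates into a category of dimension $11\,p^{O(nk)}$.

\subsection{Optimality of the dimension}

\begin{proposition}\label{pr:count}
A group-theoretical category $\CC$ of dimension $D$ satisfies $|\DT(A_\CC)|\le D^{\frac32\log_2D}$. For fixed $p$, the factor $\sqrt M$ in \eqref{eq:size} therefore cannot be replaced by a smaller power of $M$.
\end{proposition}

\noindent{\bf Proof:} Every subgroup $K$ of a group of order $D$ is generated by at most $\log_2D$ elements. So there are at most $D^{\log_2D}$ subgroups. Green \cite{Gr} showed that the Schur multiplier of a group of prime power order $\ell^j$ has order at most $\ell^{j(j-1)/2}$. Restricting to Sylow subgroups gives $|H^2(K,U(1))|\le D^{\frac12\log_2D}$. The first claim now follows from (G1).

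A circuit with $M$ inputs and no other gates has $p^M$ solutions. Realizing it requires $\frac32(\log_2D)^2\ge M\log_2p$. \hfill$\square$

\section{Examples}
\label{sec:examples}

\subsection{Non-invertible symmetries}

\subsubsection{Matrix factorizations}

Take $Q_4=Q_5=W=0$ and $Q_3=\Fp$. Let $Q_1,Q_2$ have dimension $k$, and let $H_1,H_2$ have dimension $h$. For a $k\times k$ matrix $E$, put
\begin{equation}
t=z\,(x_1y_1-x_0Ey_0)~.
\end{equation}
By Theorem \ref{th:class}, the SPT phases of $\CC_t$ are the factorizations $E=XY$, with $X$ of size $k\times h$ and $Y$ of size $h\times k$. For $k=h=1$ the dimension is $11p^5$. There are $p-1$ phases when $E\ne0$, and $2p-1$ phases when $E=0$.

Now let $E$ be the identity and $h=k-1$. Then $\CC_t$ is anomalous and has dimension $11p^{4k-1}$. However, any $k-1$ simple lines generate a non-anomalous subcategory. To see this, choose a hyperplane $Q_1'\subset Q_1$ containing the $Q_1$-components of their degrees. The lines lie in the subcategory obtained by replacing $Q_1$ with $Q_1'$. There $E$ has rank $k-1=h$, so it can be factorized.

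\subsubsection{Arithmetic families}

Apply the explicit construction with $k=1$ to equations with integer coefficients. The resulting trilinear form has integer coefficients independent of $p$, so we obtain one family of symmetries for all primes $p\equiv1$ mod $11$.

For the equation $x^3=2$, the symmetry is non-anomalous exactly when $2$ is a cube modulo $p$. For $y^2=x^3-x$, the SPT phases are the affine $\Fp$-points of an elliptic curve.

\subsubsection{Any number of SPT phases}

Let $N\ge2$ and take $\lceil\log_2(N+1)\rceil$ inputs satisfying $x_i^2=x_i$. The condition that they are the binary digits of a number below $N$ can be imposed with $O(\log N)$ gates. So there is a symmetry with exactly $N$ SPT phases and $\log_pD\le(\log N)^{1/2+o(1)}$. By Proposition \ref{pr:count}, this exponent is optimal among group-theoretical categories.

\subsection{Invertible symmetries}

Even for invertible symmetries, the line $F(L)$ can suggest a gauging that does not exist. Let $\mathbb F$ be the field with $p^3$ elements, $V=\mathbb F^3$ and $G=V\rtimes SL_3(\mathbb F)$. Choose an $\Fp$-linear map $\varepsilon:\mathbb F\to\Fp$ with $\varepsilon(1)=1$. Define $\omega$ by \eqref{eq:omega}, with $t=\varepsilon\circ\det$.

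Consider the subgroups $K=\mathbb F\cdot(1,0,0)$ and $K'=\Fp^3$ of $V$. Both have order $p^3$. The cocycle equals $1$ on $K$, so $K$ defines a Lagrangian algebra $L$. On the standard basis of $K'$, the signed product of $\omega$ over permutations is $\zeta^6\ne1$. So $K'$ is anomalous.

The non-zero vectors of $V$ form one conjugacy class of $G$. Hence \eqref{eq:PR} gives
\begin{equation}
F(L)\ \cong\bigoplus_{gK\in G/K}\ \bigoplus_{b\in gKg^{-1}}b\ \ \cong\bigoplus_{gK'\in G/K'}\ \bigoplus_{b\in gK'g^{-1}}b~.
\end{equation}
Indeed, both sums are invariant under conjugation, have the same dimension, and contain the trivial line equally often. Thus $F(L)$ also decomposes into the conjugates of an anomalous subgroup.

In particular, $L$ contains a line over every conjugacy class that meets $K'$. This shows that the condition in \cite[Theorem 4.2]{PR}, as stated there, is necessary but not sufficient. None of our arguments uses that theorem.

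\section{Applications}
\label{sec:applications}

\subsection{Dependence of anomalies on 3-cocycle twists}

For an invertible symmetry graded by a group, the twists which cancel the anomaly form a coset of a subgroup, if there are any. All of them give the same number of SPT phases. For non-invertible symmetries there is no such rule.

\begin{corollary}\label{co:twist}
Let $N:\Fp^m\to\mathbb Z_{\ge0}$ be any function. There is a unitary fusion category $\CC$ graded by a group $\bar G$, and a homomorphism $\kappa\mapsto\alpha_\kappa$ from $\Fp^m$ to $Z^3(\bar G,U(1))$, such that $\CC^{\alpha_\kappa}$ has exactly $N(\kappa)$ SPT phases. All these categories have the same line data.
\end{corollary}

\noindent{\bf Proof:} Choose $l$ with $p^l\ge\max N$. Choose a function $f:\Fp^m\times\Fp^l\to\Fp$ such that $f(\kappa,\cdot)$ has exactly $N(\kappa)$ zeros. Every such function is a polynomial. Let $\Sigma_\kappa$ be a circuit with output $f(\kappa,x)$, in which $x$ is the input and $\kappa$ is supplied by $m$ constant gates. Take $\CC=\CC_{\Sigma_0}$ and $\alpha_\kappa=\alpha_{\Sigma_\kappa}/\alpha_{\Sigma_0}$ in Theorem \ref{th:main}. Affine dependence on the constants makes this a homomorphism. \hfill$\square$

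\subsection{The cost of detecting an anomaly}

We use the Exponential Time Hypothesis (ETH) in the following equivalent form \cite{IPZ}: satisfiability of 3-CNF formulas with $M$ variables and clauses in total cannot be decided in time $2^{\delta M}$, for some $\delta>0$.

\begin{theorem}\label{th:eth}
Let a group-theoretical symmetry of dimension $D$ be specified by the multiplication table of $G$, the subgroup $H$, and tables of $\omega$ and $\psi$ with values in the $D^2$-th roots of unity.
\begin{itemize}
\item[(i)] Whether it is anomalous can be decided in time $D^{O(\log D)}$.
\item[(ii)] Assuming ETH, this cannot be done in time $D^{O((\log D)^{1-\epsilon})}$ for any $\epsilon>0$. The bound remains true if the input also contains the full table of $F$-symbols, with entries in a fixed cyclotomic field.
\end{itemize}
\end{theorem}

\noindent{\bf Proof:} For (i), list the subgroups $K$ using generating sets of size at most $\log_2D$. The Smith normal form of the coboundary map on 2-cochains tells us whether $d\varphi=\omega|_K$ is solvable. It also lists one solution in each class, in polynomial time per class. The proof of Proposition \ref{pr:count} bounds the number of pairs by $D^{O(\log D)}$.

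Condition (G3) can be tested in polynomial time. Indeed, a 2-cocycle $\sigma$ is non-degenerate exactly when every $g\ne1$ commutes with some $g'$ for which $\sigma(g,g')\ne\sigma(g',g)$.

For (ii), fix $p=23$ and assume $\epsilon<1$. A 3-CNF formula of size $M$ gives a circuit of size $O(M)$ with the same solutions. It has an output $x_i^2-x_i$ for each variable. For each clause it has an output which is a product of factors $x_i$ or $1-x_i$. Lemma \ref{le:compress} and the explicit construction give a category with $\log D\le M^{1/2+o(1)}$, which is non-anomalous exactly when the formula is satisfiable. Its group and cocycle tables can be written in time $D^{O(1)}$.

The $F$-symbols can also be computed in time $D^{O(1)}$. The simple bimodules on a coset of $H$ correspond to the irreducible projective representations of $H$ for an explicit $\mu_p$-valued cocycle \cite[Proposition 3.1]{O2}. These are representations of a central extension of $H$ by $\mu_p$, whose exponent divides $p^2$. Each is induced from a character of the preimage of a maximal isotropic subspace for the commutator form. So all simple bimodules can be written with matrices of polynomial size over $\mathbb Q(e^{2\pi i/p^2})$. Their tensor products, bases of the fusion spaces, and finally the $F$-symbols are obtained by solving linear systems of polynomial size. This takes a bounded number of successive rounds of Gaussian elimination over a fixed number field.

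An algorithm as in (ii) would therefore decide satisfiability in time
\begin{equation}
2^{O((\log D)^{2-\epsilon})}\le2^{M^{1-\epsilon/2+o(1)}}~,
\end{equation}
which contradicts ETH. \hfill$\square$
\vspace{0.2cm}

The algorithm in (i) is the strategy of \cite{PR}: list the gapped boundaries and look for a magnetic one. Part (ii) shows that, under ETH, this strategy is optimal for group-theoretical symmetries up to a factor $(\log D)^{o(1)}$ in the exponent. In particular, no collection of obstructions computable in polynomial time from the $F$-symbols can detect every anomaly. For invertible symmetries, by contrast, one system of linear equations of polynomial size suffices.

\section{Conclusion}

We used gapped boundaries of the SymTFT to determine how complicated the generalized discrete torsion on a fixed line can be.
\begin{itemize}
\item It can be the solution set of any system of equations over $\Fp$, for $p\equiv1$ mod $11$. A single choice of line data of dimension $D$ accommodates all systems of size $(\log_pD)^{2-o(1)}$. (Theorem \ref{th:main})
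\item For fixed $p$, this exponent is the largest possible among group-theoretical symmetries. (Proposition \ref{pr:count})
\item Under ETH, the search for a magnetic Lagrangian algebra cannot be replaced by a substantially faster test. (Theorem \ref{th:eth})
\end{itemize}

\noindent We leave several questions untreated.
\begin{itemize}
\item In our construction, different solutions condense different fluxes. Is the set of Lagrangian algebra structures on one fixed bulk line also universal?
\item Can the factor $2^{O(\sqrt{\log M})}$ in \eqref{eq:size} be reduced to a power of $\log M$?
\item Our examples contain lines of large quantum dimension. How does the cost of detecting an anomaly depend on the largest quantum dimension?
\end{itemize}

\appendix

\section{Proof of Lemma \ref{le:generic}}
\label{ap:generic}

Choose the three maps $c_{ij}$ independently and uniformly at random.

Each $Q_i\otimes Q_j$ contains at most $p^{8k}$ tensors of rank at most two. A given non-zero tensor lies in $\ker c_{ij}$ with probability $p^{-8k-1}$. So (a) fails with probability at most $3/p$.

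Property (b) says that $\partial\xi\notin U$ for every non-zero $\xi=(\xi_{14},\xi_{15},\xi_{45})$. Each $\xi_{ij}$ is a matrix with $8k+1$ rows and at most $2k$ columns. Let $\rho\ge1$ be the largest of the three ranks. There are at most $p^{\rho(30k+3)}$ elements $\xi$ with a given $\rho$.

Fix such a $\xi$, and choose $ij$ for which $\xi_{ij}$ has rank $\rho$. Write $\xi_{ij}=\sum_{b=1}^\rho\nu_b\otimes f_b$, with the $\nu_b$ linearly independent and the $f_b$ linearly independent. The bilinear forms $\nu_b\circ c_{ij}$ are then independent and uniformly distributed.

Note that $j\in\{4,5\}$. If $\partial\xi\in U$, then $\partial\xi$ vanishes whenever its $Q_j$-argument lies in $Q_j''$. Once the other two maps are fixed, this prescribes the restrictions of all $\rho$ forms $\nu_b\circ c_{ij}$ to $Q_i\times Q_j''$. The probability of this event is at most $p^{-\rho k^2}$.

For $k\ge31$ we have $k^2-30k-3\ge1$. So (b) fails with probability at most $\sum_{\rho\ge1}p^{-\rho}=1/(p-1)$. Since $p\ge23$, the two failure probabilities add up to less than one. \hfill$\square$

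\section{Proof of Lemma \ref{le:compress}}
\label{ap:compress}

We store the values of all gates in one matrix and check all gates at once. Step 2 uses Behrend's spheres \cite{Be} in the manner of \cite{RS}. Step 3 uses the Bene\v s network \cite{Bn}. The treatment of repeated variables by a permutation in Step 4 follows \cite{GWC}.

Let $d$ be the least integer with $4^{d^2}\ge6M$, and put $m=2^d$. Define
\begin{equation}
I=\{0,\dots,m-1\}^d\ \subset\ I'=\{0,\dots,3m-1\}^d~,\qquad k_0=|I'|=3^d\,2^{d^2}~.
\end{equation}
Then $d=O(\sqrt{\log M})$ and $k_0\le\sqrt M\,2^{O(d)}$. Label the first $k_0$ rows and columns of a $k\times k$ matrix by $I'$. Call a matrix an \emph{array} if it vanishes outside $I\times I$. An array has $4^{d^2}\ge6M$ positions. Subtraction is available through multiplication by the constant $-1$.

\paragraph{Step 1: Relabelling digits.} Let $f$ be an injection from a subset of $\{0,\dots,3m-1\}^2$ into $\{0,\dots,3m-1\}^2$. Let $\Phi_f$ be the linear map which moves the entry at $(a,b)\in I'\times I'$ to $(a',b')$, where $(a_i',b_i')=f(a_i,b_i)$ for all $i$. Entries for which this is undefined are discarded.

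Let $e^{(i)}_{xy}$ act as the matrix unit $|x\rangle\langle y|$ on the $i$-th digit and as the identity on the other digits, extended by zero outside $I'$. Then $\Phi_f$ is the composition over $i=1,\dots,d$ of the maps
\begin{equation}
X\mapsto\sum_{f(x,y)=(x',y')}e^{(i)}_{x'x}\,X\,e^{(i)}_{yy'}~.
\end{equation}
So $\Phi_f$ costs $O(dm^2)$ matrix gates.

\paragraph{Step 2: Entrywise products.} On $\{0,\dots,m-1\}^2$, define the injections
\begin{equation}
f_1(x,y)=(x,x+y)~,\qquad f_2(x,y)=(x+y,x+2y)~,\qquad f_3(x,y)=(x,x+2y)~.
\end{equation}
For $0\le R\le dm^2$, let $\Pi_R$ be the diagonal projector onto the set of $b\in I$ with $\sum_ib_i^2=R$. We claim that the entrywise product of two arrays is
\begin{equation}\label{eq:had}
X\circ Y=\sum_R\Phi_{f_3^{-1}}\big(\Phi_{f_1}(X\Pi_R)\cdot\Phi_{f_2}(Y\Pi_R)\big)\,\Pi_R~.
\end{equation}
The $(a,e)$ entry of the $R$-th term vanishes unless $a,e\in I$ and $|e|^2=R$. In that case it equals $\sum X_{ab}Y_{a'b'}$, where the sum is over $a',b,b'\in I$ such that
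\begin{equation}
|b|^2=|b'|^2=R~,\qquad a+b=a'+b'~,\qquad a'+2b'=a+2e~.
\end{equation}
The last two equations give $b+b'=2e$. A sphere in $\mathbb R^d$ does not contain the midpoint of two of its distinct points. So $b=b'=e$ and $a'=a$, which proves \eqref{eq:had}. An entrywise product therefore costs $O(d^2m^4)$ gates.

\paragraph{Step 3: Permuting entries.} Identify $I\times I$ with $\{0,1\}^l$, where $l=2d^2$. Every permutation of $\{0,1\}^l$ is a product of $2l-1$ permutations, the $j$-th of which alters only bit number $\min(j,2l-j)$. This factorization can be found in time polynomial in $2^l$ \cite{Bn}.

Each factor acts on arrays by
\begin{equation}
X\mapsto X+B\circ(X^\flat-X)~.
\end{equation}
Here $B$ is the indicator array of the positions that move. The array $X^\flat$ is obtained by flipping the relevant bit everywhere, which is a left or right multiplication by a constant matrix. So any permutation of the entries costs $O(d^4m^4)$ gates. The permutation affects only the constants $B$, and not the wiring.

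\paragraph{Step 4: The equations.} Introduce one unknown $\eta_a$ for each gate of $\Sigma$. The gate rules and the output conditions give at most $2M$ equations of the form
\begin{equation}
b_1\eta_a\eta_{a'}+b_2\eta_a+b_3\eta_{a'}+b_4\eta_{a''}+b_5=0~.
\end{equation}
For an input gate we use the equation $0=0$, with that input as $a=a'=a''$. In this way every unknown occurs in some equation.

Assign three positions of $I\times I$ to each equation, one for each of $a,a',a''$. Let $\sigma$ be a permutation whose cycles are the sets of positions belonging to the same unknown. Let $\pi$ permute the three positions of each equation cyclically. We orient it so that, at the first position, $\pi X$ and $\pi^2X$ show the second and third entries of $X$. Both permutations fix the unused positions.

Let $B_1,\dots,B_5$ be the arrays holding $b_1,\dots,b_5$ at the first position of each equation. Set $B_2=1$ at unused positions, and let all other entries vanish. Let $\Pi$ be the diagonal projector onto $I$. The matrix circuit has one input $X$ and three outputs:
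\begin{equation}
\begin{gathered}
X-\Pi X\Pi~,\qquad\sigma X-X~,\\
B_1\circ X\circ\pi X+B_2\circ X+B_3\circ\pi X+B_4\circ\pi^2X+B_5~.
\end{gathered}
\end{equation}
The first output vanishes exactly when $X$ is an array. In that case Steps 2 and 3 compute the other two correctly. The second vanishes exactly when all positions of each unknown hold the same value. The third vanishes exactly when the equations hold and the unused entries are zero. So the solutions $X$ are in bijection with the solutions of $\Sigma$.

The number of gates is $n=O(d^4m^4)=2^{O(d)}$, and the wiring depends only on $M$. The constants of $\Sigma$ enter only as entries of $B_5$, up to sign. This gives the affine dependence. \hfill$\square$

\end{document}
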